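\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[title]{appendix}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Exact Minimax Risk of Local Two-Sample Testing\\ by Random-Walk Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
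\maketitle

\begin{abstract}
Local two-sample testing asks where one density exceeds another. Landa, Qu, Chang and Kluger formulated this task through the distributions of a random walk over the $n$ pooled sample points. For symmetric positive semidefinite transition matrices, they showed that the critical signal strength $\gamma$ is of order $\sqrt{\log n}$, with different constants in the upper and lower bounds. We determine the limiting minimax risk. For every class prior, if $\gamma=\sqrt{0.5\log n}+c$, then both the global and the local risk tend to $1$ for $c<0$ and to $\Phi(-2c)$ for $c>0$. The optimal test needs no spectral gap, no positive semidefiniteness, and no knowledge of the prior. We then remove the assumption of symmetry. For reversible walks the same risk profile holds around $\sqrt{\log n}$, and for arbitrary walks the sharp threshold for local consistency is $\sqrt{0.5}\,(n\log n)^{1/4}$. Finally, for each individual graph we identify the threshold for global testing up to a universal additive constant.
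\end{abstract}

\section{Introduction}\label{sec:intro}
When two samples are found to differ, the next question is usually where they differ. For high-dimensional data, the candidate regions are best described through a graph built on the observations. One then faces a large and strongly dependent multiple testing problem, and it is natural to ask how strong a local difference must be before it can be found.

We study this question in the setting of Landa, Qu, Chang and Kluger~\cite{LQCK}. Each of $n$ independent observations $x_i$ carries a label $z_i\sim\operatorname{Bernoulli}(p)$ and is drawn from the density $f_{z_i}$. Inference is conditional on $x_1,\ldots,x_n$. A neighborhood is the distribution of a random walk with transition matrix $W$, started at any sample point and run for any number of steps. The strength of the signal in a neighborhood is measured by a parameter $\gamma$, defined in Section~\ref{sec:formulation}.

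The main results of~\cite{LQCK} (Theorems 9 and 10 there) concern symmetric positive semidefinite (PSD) matrices $W$. They give a consistent test when $\liminf\gamma_n/\sqrt{\log n}>1$. The constant $1$ is lowered to $\sqrt{0.5}$ if the spectral gap of $W$ stays bounded away from zero, and to intermediate values if the gap closes slowly. In the other direction, they state that consistency is impossible when $\limsup\gamma_n/\sqrt{\log n}<(1-p)/\sqrt{\log(1/p)}$. This last constant is below $0.64$ for every $p$ and vanishes as $p\to0$ or $p\to1$. To our knowledge, neither bound has been improved since.

Other approaches to local two-sample testing use regression~\cite{KLL}, learned partitions~\cite{Zhou}, or a graph of related testing problems~\cite{Concha}. They address different hypotheses. Sharp constants are known for scans over Euclidean neighborhoods~\cite{Rohde,Walther} and over structured classes of clusters in networks~\cite{ACD}, where the geometry limits the number of essentially different regions. Gaussian risk profiles at the detection boundary are familiar from sequence models~\cite{IS,ACR}. Two features separate the present problem from these. The graph is arbitrary, and the null hypothesis constrains only weighted averages of the label probabilities. The second feature turns out to determine the constant.

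Our contributions are as follows.
\begin{enumerate}
\item \textbf{Exact risk.} In the setting of~\cite{LQCK}, consistency is possible if and only if $\gamma_n-\sqrt{0.5\log n}\to\infty$, for every $p$. We find the limiting risk on both sides of the threshold. This improves both the upper and the lower bound of~\cite{LQCK}.
\item \textbf{Fewer assumptions.} The upper bound holds for all symmetric $W$, and it persists when $p$ is unknown.
\item \textbf{All random walks.} We find the sharp thresholds for reversible and for arbitrary transition matrices. Both are strictly larger, so symmetry cannot be dropped for free.
\item \textbf{Individual graphs.} For each fixed family of neighborhoods, a suitably calibrated scan is optimal for the global risk up to an additive constant in $\gamma$.
\end{enumerate}

\section{Problem formulation and main results}
\subsection{Problem formulation}\label{sec:formulation}
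We recall the framework of~\cite{LQCK}. Given the sample points, the labels $\bz=[z_1,\ldots,z_n]$ are independent, with
\[
q_i:=\Pr\{z_i=1\}=\frac{pf_1(x_i)}{pf_1(x_i)+(1-p)f_0(x_i)},\qquad \bs:=\bq-p .
\]
Thus $s_i>0$ exactly when $f_1(x_i)>f_0(x_i)$. As in~\cite{LQCK}, the densities are unrestricted and the points are distinct, so $\bq$ ranges over all of $[0,1]^n$. The prior $p\in(0,1)$ is fixed, and it is known except in Section~\ref{sec:unknown}.

Let $\F$ be a family of probability vectors in $\mathbb{R}^n$ that does not depend on the labels. The main example is
\[
\F(W)=\{W_i^t:\ 1\le i\le n,\ t=1,2,\ldots\},
\]
where $W$ is a stochastic matrix and $W_i^t$ is row $i$ of $W^t$. For $\G\subseteq\F$, $\bw\in\F$ and $\gamma\ge0$, the hypotheses are
\[
H_0(\G):\ \ip{\bw'}{\bs}\le0\ \text{ for all }\bw'\in\G,\qquad\qquad H_1(\bw,\gamma):\ \ip{\bw}{\bs}>\gamma\|\bw\|_2,
\]
and $H_0=H_0(\F)$. A global test returns $Q_\bz\in\{0,1\}$, and a local test returns a set $\hat\G_\bz\subseteq\F$. Their risks are
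\begin{align*}
R_\F(Q,\gamma)&=\sup_{\bq\in H_0}\Pr\nolimits_\bq\{Q_\bz=1\}+\sup_{\bw\in\F}\ \sup_{\bq\in H_1(\bw,\gamma)}\Pr\nolimits_\bq\{Q_\bz=0\},\\
r_\F(\hat\G,\gamma)&=\sup_{\G\subseteq\F}\ \sup_{\bq\in H_0(\G)}\Pr\nolimits_\bq\{\hat\G_\bz\cap\G\ne\emptyset\}+\sup_{\bw\in\F}\ \sup_{\bq\in H_1(\bw,\gamma)}\E_\bq\Big[\inf_{\hat\bw\in\hat\G_\bz}\tfrac12\|\hat\bw-\bw\|_1\Big].
\end{align*}
Here an infimum over an empty output is $1$, and a supremum over an empty alternative is $0$. The first term of $r_\F$ is the family-wise error rate.

Let $R^*_\F(\gamma)$ and $r^*_\F(\gamma)$ be the infima of these risks over all tests. Our lower bounds allow randomized tests, and our upper bounds use deterministic ones. Both quantities are nonincreasing in $\gamma$. Rejecting $H_0$ whenever $\hat\G_\bz\ne\emptyset$ shows that $R^*_\F\le r^*_\F\le1$; see~\cite[Lemma 1]{LQCK}. For a class $\W$ of $n\times n$ stochastic matrices, put
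\[
R_n(\W,\gamma)=\sup_{W\in\W}R^*_{\F(W)}(\gamma),\qquad r_n(\W,\gamma)=\sup_{W\in\W}r^*_{\F(W)}(\gamma).
\]
The test may depend on $W$, which is observed. Our lower bounds therefore also hold with the supremum and infimum interchanged, which is the order used in~\cite{LQCK}.

We consider four classes, $\W_{\rm psd}\subset\W_{\rm sym}\subset\W_{\rm rev}\subset\W_{\rm all}$. The first consists of the symmetric PSD stochastic matrices and is the class of~\cite{LQCK}. The second consists of the symmetric stochastic matrices, and the last of all stochastic matrices. The class $\W_{\rm rev}$ consists of the random walks on weighted undirected graphs, that is, the matrices $W_{i,j}=K_{i,j}/\sum_lK_{i,l}$ with $K$ symmetric and nonnegative.

\subsection{Method and main results}
\subsubsection{Testing procedure}
We use the statistic of~\cite{LQCK},
\[
\Sc(\bw)=\ip{\bu(\bw)}{\bz-p},\qquad \bu(\bw):=\bw/\|\bw\|_2,
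\]
with a different calibration. In~\cite{LQCK}, the Bonferroni correction is applied to a net that is fine enough to approximate every statistic for every label vector. That net may have order $n^2\log n$ elements. We control the random fluctuations by chaining, for which the following quantity suffices.

\begin{defn}
The family $\F$ has \emph{complexity at most $N$} if, for every $\varepsilon\in(0,1]$, the set $\U=\{\bu(\bw):\bw\in\F\}$ contains an $\varepsilon$-net of itself, in Euclidean distance, with at most $N/\varepsilon^2$ points.
\end{defn}

Given such a bound $N\ge25$ and a level $\alpha\in(0,1)$, set
\[
L=\log(N/\alpha),\qquad T=\sqrt{0.5L+\log(20L)},\qquad b=\sqrt{0.5\log(8/\alpha)},
\]
\[
\eta(\bw)=\frac{\max\{\|\bw\|_\infty,\,n^{-1/2}\}}{\|\bw\|_2}\in(0,1],\qquad \Delta(\eta)=\max\{T\eta^2/2-b\eta,\ 0\}.
\]
Our local test is
\begin{equation}\label{eq:test}
\hat\G_\bz=\{\bw\in\F:\ \Sc(\bw)>\tau(\bw)\},\qquad \tau(\bw):=T+1/T-\Delta(\eta(\bw)).
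\end{equation}
The discount $\Delta$ applies to neighborhoods that have a heavy coordinate or that are spread over much of the sample. For the former it compensates for the failure of the normal approximation. For the latter it pays for estimating $p$.

\subsubsection{Analysis and theoretical guarantees}
Let $\Phi$ denote the standard normal distribution function.

\begin{thm}[Exact minimax risk]\label{thm:main}
Fix $p\in(0,1)$. Let $\gamma_n^*=\sqrt{0.5\log n}$ if $\W$ is $\W_{\rm psd}$ or $\W_{\rm sym}$, and let $\gamma_n^*=\sqrt{\log n}$ if $\W=\W_{\rm rev}$. Suppose that $\gamma_n-\gamma_n^*\to c\in[-\infty,\infty]$. If $c\neq0$, then
\[
\lim_{n\to\infty}R_n(\W,\gamma_n)=\lim_{n\to\infty}r_n(\W,\gamma_n)=\begin{cases}1,&c<0,\\ \Phi(-2c),&c>0.\end{cases}
\]
If $c=0$, both risks have lower limit at least $1/2$. In particular, for an arbitrary sequence $\{\gamma_n\}$, either risk tends to zero if and only if $\gamma_n-\gamma_n^*\to\infty$. For $c>0$ the limit is attained by~\eqref{eq:test}, with $\alpha=1/\log n$ and $N$ from Lemma~\ref{lem:complexity}.
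\end{thm}

The limiting risk thus jumps from $1$ to $1/2$ at the threshold. The lower bound for $\W_{\rm psd}$ uses connected graphs whose second eigenvalue tends to $0$. Hence the spectral gap plays no role in the worst-case threshold, and neither does the prior.

\begin{thm}[Arbitrary random walks]\label{thm:all}
Fix $p\in(0,1)$ and let $\gamma_n^*=\sqrt{0.5}\,(n\log n)^{1/4}$. Then $r_n(\W_{\rm all},\gamma_n)\to0$ if $\liminf\gamma_n/\gamma_n^*>1$, and $r_n(\W_{\rm all},\gamma_n)\to1$ if $\limsup\gamma_n/\gamma_n^*<1$. For $p=1/2$ the same holds for $R_n(\W_{\rm all},\gamma_n)$.
\end{thm}

These theorems describe the hardest graph in a class. The next one applies to each graph separately, and indeed to any family of neighborhoods.

\begin{thm}[Individual families]\label{thm:instance}
For any $n$, $p$ and $\F$, let $\Gamma_\F=\sup_{\bq\in H_0}\E_\bq\sup_{\bw\in\F}\Sc(\bw)$. For every $x>0$,
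\[
R_\F^*(\Gamma_\F+x)\le2e^{-2x^2/9},\qquad\text{and}\qquad R_\F^*(\Gamma_\F-x)\ge1-e^{-x^2/2}\quad\text{if }x\le\Gamma_\F .
\]
The upper bound is achieved by rejecting when $\sup_\bw\Sc(\bw)>\Gamma_\F+2x/3$.
\end{thm}

This contrasts with combinatorial testing against a simple null, where the scan can be far from optimal~\cite{ABDL}. We note the limits of these results. We do not locate the jump in Theorem~\ref{thm:main} more precisely than $\gamma_n^*+o(1)$. Theorem~\ref{thm:instance} concerns only the global risk, and we give no efficient method for computing $\Gamma_\F$. The lower-order terms in~\eqref{eq:test} have not been optimized for moderate $n$.

\section{Method derivation and analysis}
\subsection{Preliminaries}
For $\bv\in\mathbb{R}^n$ write $X(\bv)=\ip{\bv}{\bz-\bq}$, so that $\Sc(\bw)=\ip{\bu(\bw)}{\bs}+X(\bu(\bw))$. Hoeffding's inequality~\cite{Hoeffding} gives
\begin{equation}\label{eq:hoeffding}
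\Pr\{\pm X(\bv)>x\|\bv\|_2\}\le e^{-2x^2},\qquad x\ge0 .
\end{equation}
We also use Talagrand's concentration inequality in the form given by Samson~\cite{Samson}. If $F$ is convex and $1$-Lipschitz, and $\bz$ has independent coordinates in $[0,1]$, then
\begin{equation}\label{eq:convex}
\Pr\{\pm(F(\bz)-\E F(\bz))\ge x\}\le e^{-x^2/2},\qquad x\ge0 .
\end{equation}
This applies to the supremum of $\Sc(\bw)$ over any set of vectors $\bw$.

The transition matrix enters the upper bounds only through the following lemma.

\begin{lem}[Complexity of random walks]\label{lem:complexity}
The family $\F(W)$ has complexity at most $N$, where
\begin{enumerate}
\item $N=2n(1+\log n)$ for all $W\in\W_{\rm sym}$;
\item $N=2\pi n^2$ for all $W\in\W_{\rm rev}$;
\item $N=\exp\{(1+o(1))\sqrt{n\log n}\}$, uniformly over $W\in\W_{\rm all}$.
\end{enumerate}
\end{lem}

The proof is in Appendix~\ref{app:complexity}. Part 1 is a normalized form of the norm inequality in~\cite[Proposition 3]{LQCK}. Part 2 is a Crofton-type count of sign changes. Part 3 shows that near-periodicity is the only source of superpolynomial complexity. The quantity $\sqrt{n\log n}$ comes from Landau's function, which plays a similar role for unary automata~\cite{Chrobak,MP}.

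\subsection{Analysis and consistency guarantees}
\begin{lem}[Simultaneous bound]\label{lem:chain}
If $\F$ has complexity at most $N\ge25$, then for every $\bq$, with probability at least $1-5\alpha/8$, we have $X(\bu(\bw))\le\tau(\bw)$ for all $\bw\in\F$.
\end{lem}

\begin{lem}[Lower tail]\label{lem:tail}
Let $\alpha=1/\log n$, $N\ge n$, and $c_n\to c\in(0,\infty]$. Then
\[
\limsup_{n\to\infty}\ \sup_{\bw,\bq}\ \Pr\nolimits_\bq\big\{X(\bu(\bw))\le-c_n-\Delta(\eta(\bw))+2b\,\eta(\bw)\big\}\le\Phi(-2c),
\]
where $\bw$ ranges over all probability vectors.
\end{lem}

Both lemmas are proved in Appendix~\ref{app:upper}. The first combines Dudley's chaining~\cite{Dudley} with the device of bounding large coefficients separately, as in~\cite{MS}.

\begin{thm}[Power and accuracy]\label{thm:upper}
Let $\F$ have complexity at most $N\ge25$. The test~\eqref{eq:test} has family-wise error rate at most $\alpha$, and for $\gamma>T+1/T$,
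\[
r_\F(\hat\G,\gamma)\le\alpha+\exp\{-2(\gamma-T-1/T)^2\}.
\]
If $\alpha=1/\log n$, $N\ge n$ and $\gamma_n-\sqrt{0.5\log N}\to c\in(0,\infty]$, then $\limsup r_\F(\hat\G,\gamma_n)\le\Phi(-2c)$, uniformly over such families.
\end{thm}

\begin{proof}
On the event of Lemma~\ref{lem:chain}, every $\bw\in\hat\G_\bz$ satisfies $\ip{\bu(\bw)}{\bs}\ge\Sc(\bw)-\tau(\bw)>0$. This bounds the first term of the local risk. The loss in the second term vanishes when $\bw\in\hat\G_\bz$ and is otherwise at most $1$. Under $H_1(\bw,\gamma)$, the event $\bw\notin\hat\G_\bz$ implies
\[
X(\bu(\bw))<-(\gamma-T-1/T)-\Delta(\eta(\bw)).
\]
The finite-sample bound follows from~\eqref{eq:hoeffding}. The asymptotic bound follows from Lemma~\ref{lem:tail}, because $T+1/T=\sqrt{0.5\log N}+o(1)$.
\end{proof}

In parts 1 and 2 of Lemma~\ref{lem:complexity} we have $\sqrt{0.5\log N}=\gamma_n^*+o(1)$, and in part 3 we have $\sqrt{0.5\log N}=(1+o(1))\gamma_n^*$. This proves the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:all}.

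\begin{remark}
It is enough to scan a $1/n$-net of $\U$, which has at most $Nn^2$ points. Indeed, suppose that $\|\bu(\bw)-\bu(\tilde\bw)\|_2\le1/n$. Then $H_1(\bw,\gamma)$ implies $H_1(\tilde\bw,\gamma-n^{-1/2})$. Since $\bw=\bu(\bw)/\|\bu(\bw)\|_1$ and $\|\bu(\bw)\|_1\ge1$, we also have $\frac12\|\bw-\tilde\bw\|_1\le n^{-1/2}$. The limiting risk is therefore unchanged.
\end{remark}

\subsection{Problem impossibility and minimax risk}\label{sec:lower}
The first lower bound rests on the fact that a label vector is itself a possible value of $\bq$. It develops the idea, used in~\cite{LQCK} for blocks of ones, that a good test is forced to reject on certain label vectors.

\begin{lem}[Forced rejection]\label{lem:forced}
If $\bq^0\in H_0$, then $R_\F^*(\gamma)\ge\Pr_{\bq^0}\{\sup_{\bw\in\F}\Sc(\bw)>\gamma\}$. Next, let $\G\subseteq\F$ and $\bq^0\in H_0(\G)$. If the total variation distance between $\G$ and $\F\setminus\G$ is at least $D\le1$, then $r^*_\F(\gamma)\ge D\Pr_{\bq^0}\{\sup_{\bw\in\G}\Sc(\bw)>\gamma\}$.
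\end{lem}

\begin{proof}
We prove the second claim. Let $A=\{\bz:\sup_{\bw\in\G}\Sc(\bw)>\gamma\}$, and let $\varphi(\bz)$ be the probability that the output meets $\G$ when the labels are $\bz$. For $\bz\in A$, the parameter $\bq=\bz$ lies in $H_1(\bw,\gamma)$ for some $\bw\in\G$, and it produces the labels $\bz$ with certainty. So the second term of the risk is at least $D(1-\varphi(\bz))$ for every $\bz\in A$, hence at least $D\,\E_{\bq^0}[(1-\varphi)1_A]$. The first term is at least $\E_{\bq^0}\varphi\ge D\,\E_{\bq^0}[\varphi1_A]$. Adding the two proves the claim. The first claim follows in the same way, with $\G=\F$, $D=1$, and $\varphi$ the probability of rejection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:instance}]
For the stated test,~\eqref{eq:convex} bounds the type I error by $e^{-(2x/3)^2/2}$, and~\eqref{eq:hoeffding} bounds the type II error by $e^{-2(x/3)^2}$. For the lower bound, choose $\bq^0\in H_0$ attaining $\Gamma_\F$, which is possible by compactness and continuity. Then apply Lemma~\ref{lem:forced} and~\eqref{eq:convex}.
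\end{proof}

It remains to construct hard graphs. Labels are noisiest when $q_i=1/2$, and the null hypothesis permits this value even if $p\neq1/2$. A neighborhood can carry almost all of its Euclidean norm on a few vertices with $q_i=1/2$, while most of its mass is spread over vertices with $q_i$ close to $p$. A slight shift on the latter restores $\ip{\bw}{\bs}\le0$. This is why the threshold does not depend on $p$.

\begin{prop}[Least favorable graphs]\label{prop:lower}
Fix $p\in(0,1)$, and let $(\W,\gamma_n^*)$ be $(\W_{\rm psd},\sqrt{0.5\log n})$ or $(\W_{\rm rev},\sqrt{\log n})$. If $\gamma_n-\gamma_n^*\to c\in\mathbb{R}$, then $\liminf R_n(\W,\gamma_n)\ge\Phi(-2c)$. If $c<0$, then moreover $R_n(\W,\gamma_n)\to1$.
\end{prop}

The proof is in Appendix~\ref{app:lower}. Together with Theorem~\ref{thm:upper}, the inequality $R_n\le r_n$, and monotonicity in $\gamma$, it proves Theorem~\ref{thm:main}. The lower bound in Theorem~\ref{thm:all} is proved in Appendix~\ref{app:all}.

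\section{Adapting to unknown prior $p$}\label{sec:unknown}
In this section the sample points are random too, so the labels are i.i.d.\ $\operatorname{Bernoulli}(p)$. The family $\F$ is a measurable function of the points and always has complexity at most $N\ge25$. Following~\cite{LQCK}, we replace $p$ by an upper confidence bound. Let $\bar z$ be the average label, and let $\hat\G^+_\bz$ be the test~\eqref{eq:test} with $p$ replaced by $\bar z+b/\sqrt n$. The threshold is unchanged, and the next result shows that so is the limiting error bound.

\begin{prop}
The probability that $\hat\G_\bz^+$ contains some $\bw$ with $\ip{\bw}{\bs}\le0$ is at most $\alpha$. Suppose further that $\alpha=1/\log n$, $N\ge n$ and $\gamma_n-\sqrt{0.5\log N}\to c\in(0,\infty]$. Then, uniformly over $p,f_0,f_1$ and over choices of $\bw\in\F$ based on the points,
\[
\Pr\{H_1(\bw,\gamma_n)\text{ holds and }\bw\notin\hat\G^+_\bz\}\le\Phi(-2c)\Pr\{H_1(\bw,\gamma_n)\text{ holds}\}+o(1).
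\]
\end{prop}

\begin{proof}
By Hoeffding's inequality, $|\bar z-p|\le b/\sqrt n$ with probability at least $1-\alpha/4$. On this event, the modified statistic $\Sc^+$ satisfies
\[
0\le\Sc(\bw)-\Sc^+(\bw)\le\frac{2b}{\sqrt n\,\|\bw\|_2}\le2b\,\eta(\bw)\qquad\text{for all }\bw .
\]
The left inequality and Lemma~\ref{lem:chain}, applied conditionally on the points, bound the error rate by $\alpha/4+5\alpha/8$. By the right inequality, a miss under $H_1(\bw,\gamma_n)$ implies the event of Lemma~\ref{lem:tail} with $c_n=\gamma_n-T-1/T$. Applying that lemma conditionally on the points completes the proof.
\end{proof}

\begin{appendices}

\section{Proof of Lemma~\ref{lem:complexity}}\label{app:complexity}
Write $\bu_i^t=\bu(W_i^t)$. A sequence whose consecutive distances sum to at most $\Lambda$ contains an $\varepsilon$-net with at most $1+\Lambda/\varepsilon$ points. We call this sum the length of the sequence.

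\subsection{Symmetric matrices}
Let $\lambda_l\in[-1,1]$ be the eigenvalues of $W$, with orthonormal eigenvectors $\xi_l$. If $t\le t'$ have the same parity, then
\[
\ip{W_i^t}{W_i^{t'}}=\sum_l\xi_l[i]^2|\lambda_l|^{t+t'}\ge\sum_l\xi_l[i]^2|\lambda_l|^{2t'}=\|W_i^{t'}\|_2^2 .
\]
Put $h(t)=-\log\|W_i^t\|_2^2\in[0,\log n]$. Using $1-x\le-\log x$, we obtain
\[
\|\bu_i^t-\bu_i^{t'}\|_2^2\le2\Big(1-\frac{\|W_i^{t'}\|_2}{\|W_i^t\|_2}\Big)\le h(t')-h(t).
\]
Cover $[0,\log n]$ by at most $1+\varepsilon^{-2}\log n$ intervals of length $\varepsilon^2$. For each $i$, each parity and each interval, keep one time $t$ with $h(t)$ in the interval, if there is one. This gives the required net.

\subsection{Reversible matrices}
The matrix $W$ is similar to a symmetric matrix. Hence, for fixed $i$ and $r\in\{1,2\}$, we can write $W_i^{r+2t}=\sum_\mu\mu^t\bv_\mu$ for $t=0,1,\ldots$, where $\mu$ ranges over at most $n$ distinct positive numbers and the $\bv_\mu$ are real vectors. Let $\mathbf g$ be a standard Gaussian vector. A nonzero real exponential sum with at most $n$ terms has at most $n-1$ real zeros. So, almost surely, the sequence $\ip{\mathbf g}{W_i^{r+2t}}$ changes sign at most $n-1$ times.

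The probability of a sign change between $t$ and $t+1$ equals the angle between the two vectors divided by $\pi$. These angles therefore sum to at most $\pi(n-1)$, which bounds the length of $(\bu_i^{r+2t})_{t\ge0}$. The union of the $2n$ resulting nets has at most $2n(1+\pi(n-1)/\varepsilon)\le2\pi n^2/\varepsilon^2$ points.

\subsection{Arbitrary stochastic matrices}
Assume that $n$ is larger than an absolute constant. We use the following classical results.
\begin{enumerate}
\item[(a)] Every eigenvalue $\mu$ of an $n\times n$ stochastic matrix satisfies $|\operatorname{Im}\mu|\le(1-\operatorname{Re}\mu)\cot(\pi/n)$~\cite{DD,KS}.
\item[(b)] The logarithm of the largest order of a permutation of $n$ elements is $(1+o(1))\sqrt{n\log n}$~\cite{Landau}.
\item[(c)] Let $G(\zeta)=\sum_tg_t\zeta^t$ be a ratio of polynomials of degree at most $n$, with no poles in the closed unit disc. Then
\[
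\sum_{t\ge1}|g_t|\le\frac12\int_{|\zeta|=1}|G'(\zeta)|\,|d\zeta|\le\pi n\max_{|\zeta|=1}|G(\zeta)| .
\]
These are Hardy's inequality~\cite{Duren} and Spijker's lemma~\cite{Spijker}. See~\cite{Nikolski} for related estimates on functions of power-bounded matrices.
\end{enumerate}
Call an eigenvalue $\lambda$ of $W$ \emph{slow} if $1-|\lambda|\le n^{-10}$.

\paragraph{Step 1: slow eigenvalues are close to roots of unity.}
Let $\lambda=\varrho e^{\mathrm i\theta}$ be slow. By Dirichlet's approximation theorem, there are integers $1\le d\le2n$ and $j$ such that $\varphi=d\theta-2\pi j$ satisfies $|\varphi|\le\pi/n$. Applying (a) to $W^d$ gives
\[
0.9\,\varrho^d|\varphi|\le\varrho^d|\sin\varphi|\le\frac n\pi\Big(1-\varrho^d+\frac{\varrho^d\varphi^2}2\Big)\le\frac{nd}{\pi}(1-\varrho)+\frac{\varrho^d|\varphi|}2 .
\]
Since $\varrho^d\ge1/2$, it follows that $|\varphi|/d\le2n(1-\varrho)$. Thus $\omega_\lambda=e^{2\pi\mathrm ij/d}$ has order at most $2n$, and
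\begin{equation}\label{eq:root}
|\lambda-\omega_\lambda|\le3n(1-|\lambda|)\le3n^{-9}.
\end{equation}

\paragraph{Step 2: these roots have a small common order.}
Let $\Omega$ be the set of all powers of all the $\omega_\lambda$. We claim that $|\Omega|\le n$. Put $H=n^4$, and let $E\subset\mathbb{C}^H$ be the $n$-dimensional space of sequences that satisfy the linear recurrence given by the characteristic polynomial of $W$. By the Cayley--Hamilton theorem, $E$ contains $((W^tg)[i])_{0\le t<H}$ for every $g\in\mathbb{C}^n$ and every $i$.

Take $\xi=\omega_\lambda^a\in\Omega$ with $1\le a\le2n$. Let $Wf=\lambda f$, normalized so that $\|f\|_\infty=1=f[i]$ for some $i$, and let $Y_t$ be the walk started at $i$. As $\E f[Y_t]=\lambda^t$, for $t<H$ we have
\[
\E|f[Y_t]-\omega_\lambda^t|^2\le2|1-(\lambda\bar\omega_\lambda)^t|\le2t|\lambda-\omega_\lambda|\le6n^{-5}.
\]
If $f^a$ denotes the entrywise power, then $|(W^tf^a)[i]-\xi^t|\le a\sqrt{6n^{-5}}\le5n^{-3/2}$. So the unit vector $\bv_\xi=H^{-1/2}(\xi^t)_{0\le t<H}$ is within $5n^{-3/2}$ of $E$.

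Distinct roots of unity of order at most $2n$ are at least $n^{-2}$ apart. Summing a geometric series gives $|\ip{\bv_\xi}{\bv_{\xi'}}|\le2n^{-2}$ for $\xi\neq\xi'$. Suppose that $\Omega$ had $n+1$ elements. Some combination of the corresponding vectors, with a coefficient vector of norm one, would have zero projection on $E$. Its norm would be at most $5n^{-3/2}\sqrt{n+1}$. By the bound on the inner products, its squared norm would be at least $1-2/n$. This contradiction proves the claim.

Let $m$ be the least common multiple of the orders of the $\omega_\lambda$, and write $m=m_1\cdots m_J$ as a product of powers of distinct primes. The set $\Omega$ contains the $m_j$'th roots of unity for each $j$, and these groups meet only in $1$. Hence $\sum_j(m_j-1)\le n-1$. The terms are distinct positive integers, so $J\le\sqrt{2n}$ and $\sum_jm_j\le n+\sqrt{2n}$. By (b),
\begin{equation}\label{eq:landau}
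\log m\le(1+o(1))\sqrt{n\log n}.
\end{equation}

\paragraph{Step 3: the spectrum of $W^m$.}
Put $\kappa=2n^{10}$. Every eigenvalue $\mu=\lambda^m$ of $W^m$ satisfies
\begin{equation}\label{eq:stolz}
|1-\mu|\le\kappa(1-|\mu|).
\end{equation}
If $\lambda$ is not slow, this holds because $1-|\mu|\ge n^{-10}$. If $\lambda$ is slow, then $\omega_\lambda^m=1$, and~\eqref{eq:root} gives $|1-\mu|\le|\lambda-\omega_\lambda|\sum_{j=0}^{m-1}|\lambda|^j\le3n(1-|\mu|)$.

\paragraph{Step 4: each residue class has polynomial length.}
Fix $i,j$ and $1\le r\le m$, and let $a_t=(W^{r+mt})_{i,j}\in[0,1]$. For $|\zeta|<1$,
\[
F(\zeta):=\sum_{t\ge0}a_t\zeta^t=\frac{P(\zeta)}{D(\zeta)},\qquad D(\zeta)=\prod_\mu(1-\mu\zeta),\qquad |F(\zeta)|\le\frac1{1-|\zeta|},
\]
where $\deg P\le n-1$ and the product is over the $n$ eigenvalues of $W^m$.

Now fix $\zeta\ne1$ on the unit circle and put $\delta=|1-\zeta|/(1+\kappa)\le1$. Since $1-|\mu|\le|1-\mu\zeta|$, inequality~\eqref{eq:stolz} gives $|1-\zeta|\le|1-\mu\zeta|+|1-\mu|\le(1+\kappa)|1-\mu\zeta|$. That is, $|1-\mu\zeta|\ge\delta$ for every $\mu$. For $x$ in $I=[1-\delta/(2n),1]$ it follows that
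\[
|D(x\zeta)|\le\Big(1+\frac1{2n}\Big)^n|D(\zeta)|\le2|D(\zeta)|.
\]
Therefore the polynomial $x\mapsto(1-x)P(x\zeta)$, of degree at most $n$, is bounded by $2|D(\zeta)|$ on $I$. Markov's inequality for polynomials bounds its derivative on $I$ by $2n^2/|I|$ times this maximum. At $x=1$ this reads $|P(\zeta)|\le8n^3|D(\zeta)|/\delta$.

Consequently $G(\zeta)=(1-\zeta)P(\zeta)/D(\zeta)$ is bounded by $8n^3(1+\kappa)$ on the unit circle, and it has no poles in the closed disc. Its Taylor coefficients are $a_t-a_{t-1}$ for $t\geq1$, so (c) gives $\sum_{t\ge1}|a_t-a_{t-1}|=O(n^{14})$. Sum over $j$ and use $\|\bu(\bw)-\bu(\bw')\|_2\le2\sqrt n\,\|\bw-\bw'\|_1$, valid for probability vectors. We find that $(\bu_i^{r+mt})_{t\ge0}$ has length at most $n^{16}$. Thus $\F(W)$ has complexity at most $nm(1+n^{16})$, and~\eqref{eq:landau} completes the proof.\qed

\section{Proofs of Lemmas~\ref{lem:chain} and~\ref{lem:tail}}\label{app:upper}
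\subsection{Proof of Lemma~\ref{lem:chain}}
Let $\be_1,\ldots,\be_n$ be the coordinate vectors and $\be_0=n^{-1/2}[1,\ldots,1]$. As a function of $\bu=\bu(\bw)$, we have $\eta=\max_{0\le i\le n}\ip{\bu}{\be_i}$, which is $1$-Lipschitz. The function $\Delta$ is $T$-Lipschitz on $[0,1]$. Since $L>3$, we have $5\le T^2\le2L$.

Put $\varepsilon=1/(10L)$. For $j\ge0$, let $\U_j\subseteq\U$ be an $\varepsilon2^{-j}$-net with $|\U_j|\le100NL^24^j$. By the choice of $T$, we have $100NL^2e^{-2T^2}=\alpha/4$. We exclude three events.

First, by~\eqref{eq:hoeffding}, $X(\be_0)\le b$ except with probability $\alpha/8$. For $i\ge1$ we always have $X(\be_i)\le1\le b$.

Second, consider $\bv\in\U_0$ and let $\eta=\eta(\bv)$. If $\Delta(\eta)=0$, we require $X(\bv)\le T$. Otherwise, write $\bv=\eta\be_i+\bv'$ with $\bv'\perp\be_i$, and require $X(\bv')\le T\sqrt{1-\eta^2}$. Each requirement fails with probability at most $e^{-2T^2}$, so all of them hold except with probability $\alpha/4$. Using $\sqrt{1-\eta^2}\le1-\eta^2/2$, we get in both cases
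\[
X(\bv)\le T-\Delta(\eta(\bv)),\qquad\bv\in\U_0 .
\]

Third, for $j\ge1$, give each $\bv\in\U_j$ a parent $\bv^-\in\U_{j-1}$ within distance $\varepsilon2^{1-j}$. Require $X(\bv-\bv^-)\le\varepsilon2^{1-j}T_j$, where $T_j^2=T^2+0.5j\log8$. The total failure probability is at most $\sum_{j\ge1}2^{-j}\alpha/4=\alpha/4$.

Suppose that none of the three events occurs. Given $\bu\in\U$ and $J\geq1$, choose a point of $\U_J$ within $\varepsilon2^{-J}$ of $\bu$ and follow its ancestors to $\bv\in\U_0$. Then $\|\bu-\bv\|_2\le2\varepsilon$, and so
\[
X(\bu)\le T-\Delta(\eta(\bu))+2\varepsilon T+2\varepsilon\sum_{j\ge1}2^{-j}T_j+\sqrt n\,\varepsilon2^{-J}.
\]
By Jensen's inequality, $\sum_j2^{-j}T_j\le\sqrt{T^2+\log8}\le1.5T$. Let $J\to\infty$ and note that $5\varepsilon T=T/(2L)\le1/T$.\qed

\subsection{Proof of Lemma~\ref{lem:tail}}
Put $\kappa=T^{-1/3}$. We have $T\ge\sqrt{0.5\log n}$ and $b=O(\sqrt{\log\log n})$, so $b\kappa\to0$.

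If $\eta>\kappa$, then $\Delta(\eta)-2b\eta\ge T^{1/3}/2-3b\to\infty$, and the probability tends to zero uniformly by~\eqref{eq:hoeffding}.

Suppose that $\eta\le\kappa$, and fix $c'\in(0,c)$. For large $n$, the probability is at most $\Pr\{X(\bu)\le-c'\}$, where $\bu=\bu(\bw)$. Let $\sigma^2\le1/4$ be the variance of $X(\bu)$. If $\sigma^2\le\kappa$, Chebyshev's inequality gives the bound $\kappa/c'^2$. Otherwise, note that the independent summands of $X(\bu)$ are bounded by $\kappa$, so their third absolute moments sum to at most $\kappa\sigma^2$. The Berry--Esseen theorem then gives the bound
\[
\Phi(-c'/\sigma)+O(\kappa/\sigma)\le\Phi(-2c')+O(\sqrt\kappa).
\]
Let $n\to\infty$ and then $c'\uparrow c$.\qed

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}
Throughout, $k=\lceil(\log n)^3\rceil$ and $n$ is large. For a set $A$ of $k$ vertices, write $V_A=k^{-1/2}\sum_{i\in A}(z_i-1/2)$.

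\subsection{A second moment estimate}
We use the truncated second moment method; see~\cite{IS}.

\begin{lem}\label{lem:second}
Let $A_1,\ldots,A_M$ be sets of size $k$, where $M\to\infty$ and $M\le n^2$. Suppose that any two of them share at most one vertex, and that $o(M^2)$ pairs intersect. Let the labels on these sets be independent fair coins under $\Pr_0$, and put $\mu=\sqrt{0.5\log M}$. Fix $a\in\mathbb{R}$. Let $\Pr_j$ be obtained from $\Pr_0$ by changing $q_i$ to $1/2+(\mu+a)/\sqrt k$ on $A_j$, and let $\Lambda_j=d\Pr_j/d\Pr_0$. For every fixed $\delta>0$ and interval $I\subseteq(-\infty,-\delta]$,
\[
\frac1M\sum_{j=1}^M\Lambda_j\,1\{V_{A_j}-\mu\in I\}\longrightarrow\Pr\{a+Z/2\in I\}\qquad\text{in $\Pr\nolimits_0$-probability},
\]
where $Z$ is standard normal. In particular, $\Pr_0\{\max_jV_{A_j}\ge\mu-\delta\}\to1$ for every $\delta>0$.
\end{lem}

\begin{proof}
Let $g_j$ be the $j$'th summand, and put $\theta=\mu+a$ and $x=2\theta/\sqrt k\to0$. By the central limit theorem, $\E_0g_j=\Pr_j\{V_{A_j}-\mu\in I\}$ converges to the stated limit. It remains to bound the variance. When $V_{A_j}\le\mu-\delta$,
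\[
\log\Lambda_j=\frac k2\log(1-x^2)+\sqrt k\,V_{A_j}\log\frac{1+x}{1-x}\le-2\theta^2+4\theta(\mu-\delta)+O(\mu^4/k)\le2(\mu-\delta)^2+o(1).
\]
As $M=e^{2\mu^2}$, we get $\max g_j=o(M)$, and hence $\E_0g_j^2=o(M)$. Disjoint sets give independent summands. If $A_j\cap A_l=\{i\}$, then $g_j$ and $g_l$ are independent given $z_i$, and $\E_0[g_j\mid z_i]\le\E_0[\Lambda_j\mid z_i]\le2$. So $\E_0g_jg_l\le2$. The variance of the average therefore tends to zero.

For the last claim, take $I=[-2\delta,-\delta]$. The limit is positive, so with probability tending to one some summand is nonzero. Since $\delta$ is arbitrary, the claim follows.
\end{proof}

\subsection{Cells and blocks}
A \emph{cell} consists of one marked vertex and $k^3$ unmarked vertices. Different cells are disjoint. The \emph{profile} $\phi$ of a cell equals $1$ on its marked vertex, $k^{-2}$ on its unmarked vertices, and $0$ elsewhere. Define
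\[
q_i^0=\begin{cases}1/2,&i\text{ marked},\\ p+(p-1/2-1/k)/k,&i\text{ unmarked},\\ 0,&i\text{ in no cell},\end{cases}\qquad\qquad\bs^0=\bq^0-p .
\]
Then $\bq^0\in[0,1]^n$ and $\ip{\phi}{\bs^0}=-1/k$. A \emph{block} is a collection of $k$ cells, and its profile $\psi$ is the sum of their profiles. Thus
\[
\|\psi\|_1=k(k+1),\qquad\|\psi\|_2^2=k+1,\qquad\ip{\psi}{\bs^0}=-1 .
\]
We shall construct $W$ and blocks with profiles $\psi_1,\ldots,\psi_M$ such that:
\begin{enumerate}
\item[(i)] $W\bs^0\le0$ entrywise, so that $W^t\bs^0\le0$ for all $t\geq1$ and $\bq^0\in H_0$;
\item[(ii)] for each $j$, some $\bw_j\in\F(W)$ satisfies $\|\bu(\bw_j)-\psi_j/\sqrt{k+1}\|_2\le1/n$;
\item[(iii)] the sets $A_j$ of marked vertices of the blocks satisfy the hypotheses of Lemma~\ref{lem:second}, with $\mu=\gamma_n^*+o(1)$.
\end{enumerate}
We first deduce the proposition from these properties, taking $\Pr_0=\Pr_{\bq^0}$.

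Fix $\delta>0$, and let $\bq^j$ be the parameter of $\Pr_j$ with $a=c+\delta$. By (ii),
\[
\ip{\bu(\bw_j)}{\bq^j-p}\ge\frac{\sqrt k\,(\mu+c+\delta)-1}{\sqrt{k+1}}-\frac1{\sqrt n}=\gamma_n+\delta-o(1),
\]
so $\bq^j\in H_1(\bw_j,\gamma_n)$. The risk of any test is at least the sum of its errors in testing $\Pr_0$ against $M^{-1}\sum_j\Pr_j$. This sum is at least $\E_0\min\{1,M^{-1}\sum_j\Lambda_j\}$. By Lemma~\ref{lem:second} with $I=(-\infty,-\delta]$, its lower limit is at least $\Phi(-2c-4\delta)$. Letting $\delta\downarrow0$ proves the first assertion.

Now let $c<0$, and let $j^*$ maximize $V_{A_j}$. By (ii),
\[
\Sc(\bw_{j^*})\ge\frac{\sqrt k\,V_{A_{j^*}}-1+U}{\sqrt{k+1}}-\frac1{\sqrt n},\qquad U=\sum_{i\text{ unmarked}}\psi_{j^*}[i]\,(z_i-q_i^0).
\]
The index $j^*$ depends only on the marked labels, so $U$ has mean zero and variance at most $1/4$. By Lemma~\ref{lem:second}, $V_{A_{j^*}}\ge\mu+c/2$ with probability tending to one. Hence $\Pr_0\{\Sc(\bw_{j^*})>\gamma_n\}\to1$, and Lemma~\ref{lem:forced} proves the second assertion.

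\subsection{The symmetric PSD construction}
Take $M=\lfloor n/(4k^4)\rfloor$ disjoint blocks. They occupy at most $n/2$ vertices, and they satisfy (iii). Let $\psi_0=1-\sum_{j\ge1}\psi_j$, which is nonnegative, and define
\[
W=\sum_{j=0}^M\frac{\psi_j\psi_j^{\mathsf T}}{\|\psi_j\|_1}.
\]
This matrix is nonnegative, symmetric and PSD, and its rows sum to $1$. The row of a marked vertex in block $j$ is $\psi_j/\|\psi_j\|_1$, which gives (ii). The vector $\psi_0$ vanishes on marked vertices, and $|s_i^0|\le1/k$ on unmarked ones. Hence $\ip{\psi_0}{\bs^0}\le n/(2k)-pn/2<0$. Since also $\ip{\psi_j}{\bs^0}=-1$ for $j\geq1$, property (i) holds.

We also verify the remark on the spectrum made after Theorem~\ref{thm:main}. The nonzero eigenvalues of $W$ are those of the stochastic matrix $[\ip{\psi_j}{\psi_l}/\|\psi_j\|_1]_{j,l=0}^M$. All entries in column $0$ of that matrix are at least $1-1/k$. By Doeblin's bound, the eigenvalue $1$ is simple and all other eigenvalues are at most $1/k$.

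\subsection{The reversible construction}
Let $m=\lfloor n/(6k^5)\rfloor$. Take cells indexed by $(j,x)$, with $1\le j\le k$ and $1\le x\le(k+1)m$. Outside the cells, designate starting vertices $v_1,\ldots,v_m$ and a sink $o$. In total this uses at most $n$ vertices.

For $1\le a,t\le m$, let block $(a,t)$ consist of the cells $(j,ja+t)$, $1\le j\le k$. Two distinct blocks share at most one cell, and each block meets at most $km$ others. With $M=m^2$ we have $\mu=\sqrt{\log m}=\sqrt{\log n}+o(1)$, so (iii) holds.

Define a stochastic matrix $P$ as follows. The row of $v_a$ is proportional to the profile of block $(a,1)$. For $x<(k+1)m$, the row of each vertex in cell $(j,x)$ is proportional to the profile of cell $(j,x+1)$. All other vertices, including $o$, move to $o$. Then $P_{v_a}^t$ is proportional to the profile of block $(a,t)$ for $t\le m$, and every entry of $P\bs^0$ is strictly negative. Consequently, (i) and (ii) hold for every stochastic matrix sufficiently close to $P$.

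It remains to approximate $P$ by reversible matrices. Let $h=x$ on cell $(j,x)$, let $h(o)=(k+1)m+1$, and let $h=0$ elsewhere. Every transition of $P$, except the loop at $o$, strictly increases $h$. The matrix
\[
K_{v,v'}=\beta^{h(v)}P_{v,v'}+\beta^{h(v')}P_{v',v}
\]
is symmetric and nonnegative, and its row normalization converges to $P$ as $\beta\to\infty$. Let $W$ be this normalization for a sufficiently large $\beta$.\qed

\section{Proof of the lower bound in Theorem~\ref{thm:all}}\label{app:all}
We keep the notation $k$ and $V_A$ of Appendix~\ref{app:lower}. Choose $\delta\in(0,1)$ such that $\gamma_n\le(1-\delta)\gamma_n^*$ for large $n$, and put $y=(1-\delta)\sqrt{n\log n}$. Take one directed cycle of length $\ell$ for each prime $\ell\in[y/\log y,\,y]$. By the prime number theorem, the number of cycles is $J\sim y/\log y$, and their total length is $(1+o(1))y^2/(2\log y)\sim(1-\delta)^2n$. This leaves room for a starting vertex $v$ and a set $B$ of $Jk^4=o(n)$ further vertices.

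Let $\psi_t$ equal $1$ on the arc $\{t+1,\ldots,t+k\}$ of each cycle, $k^{-2}$ on $B$, and $0$ elsewhere. Then $\|\psi_t\|_2^2=J(k+1)$. Let $W$ move deterministically along the cycles, let $W_v=\psi_1/\|\psi_1\|_1$, and make all remaining vertices absorbing. Then $W_v^t$ is proportional to $\psi_t$. Put $\G=\{W_v^t:t\ge1\}$. Every other member of $\F(W)$ is a point mass, and so is at total variation distance at least $1-1/k$ from $\G$.

Let $\bq^0$ equal $1/2$ on the cycles, $p+(p-1/2)/k$ on $B$, and $p$ elsewhere. Then $\ip{\psi_t}{\bq^0-p}=0$ for all $t$, so $\bq^0\in H_0(\G)$. By the Chinese remainder theorem, every choice of one arc from each cycle occurs at some time $t$. Therefore
\[
\sup_{\bw\in\G}\Sc(\bw)=\frac{\sqrt k\sum_\ell Y_\ell+U}{\sqrt{J(k+1)}},\qquad U=k^{-2}\sum_{i\in B}(z_i-q_i^0),
\]
where $Y_\ell$ is the maximum of $V_A$ over the arcs $A$ of length $k$ in cycle $\ell$.

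Each cycle contains $\lfloor y/(k\log y)\rfloor=y^{1-o(1)}$ disjoint arcs. The negative part of $Y_\ell$ has mean at most $\E|V_A|\le1/2$. So Lemma~\ref{lem:second} gives $\E_{\bq^0}Y_\ell\ge(1-o(1))\sqrt{0.5\log y}$, uniformly in $\ell$. Since $\E_{\bq^0}U=0$,
\[
\E_{\bq^0}\sup_{\bw\in\G}\Sc(\bw)\ge(1-o(1))\sqrt{0.5J\log y}=(1-o(1))\sqrt{1-\delta}\,\gamma_n^* .
\]
By~\eqref{eq:convex}, the supremum exceeds $\gamma_n$ with probability tending to one. The second part of Lemma~\ref{lem:forced} now gives $r^*_{\F(W)}(\gamma_n)\to1$. If $p=1/2$, then $\bq^0\equiv p$ lies in $H_0$, and the first part gives $R^*_{\F(W)}(\gamma_n)\to1$.\qed

\end{appendices}

\end{document}
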